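\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,slashed}
\usepackage{cite}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bos}[1]{\boldsymbol{#1}}
\newcommand{\kt}{k_\perp}
\newcommand{\kvec}{\bos{k}_\perp}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\eq}[1]{(\ref{eq:#1})}

\begin{document}
\title{Spin asymmetry at fixed $k_\perp(1-x_F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\begin{abstract}
We show in a covariant endpoint model that the inclusive single spin asymmetry in $p^\uparrow p\to\pi(x_F,k_\perp)+X$ can remain of order one as $k_\perp\to\infty$, provided that $\kappa=k_\perp(1-x_F)$ is held fixed. In the limit of fixed $k_\perp^2(1-x_F)$ proposed by Hoyer and J\"arvinen the slow partons do not resolve the direction of the pion, and the asymmetry of their amplitudes cancels in the sum over final states. At fixed $\kappa$ the direction is resolved. When the slow partons form a bound remnant, $A_N$ tends to a nonzero function of $\kappa$ that contains no coupling constant. Its magnitude rises linearly at small $\kappa$ and peaks at $k_\perp\propto1/(1-x_F)$. For one wave function we prove that $|A_N|>0.7$ after integration over all unobserved momenta. A first order calculation with unbound partons shows that the effect also survives a complete sum over scattering states.
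\end{abstract}

\section{Introduction and motivation}

A transversely polarized proton need not produce equally many pions to the left and to the right. This single spin asymmetry (SSA) is measured by
\beq\label{eq:AN}
A_N=\frac{d\sigma^\uparrow-d\sigma^\downarrow}{d\sigma^\uparrow+d\sigma^\downarrow}
=\frac{2\,\im\langle\Psi_-|\Psi_+\rangle}{\|\Psi_+\|^2+\|\Psi_-\|^2}\ .
\eeq
Here $\uparrow$ is the direction of $\bos{p}\times\kvec$, the amplitudes for the two proton helicities are $\Psi_\pm$, and the scalar product sums over everything that is not observed. In $p^\uparrow p\to\pi(x_F,\kvec)+X$ the E704 experiment found $|A_N|\sim0.4$ at large $x_F$ \cite{E704}. The effect persists at RHIC, where it shows little sign of falling up to transverse momenta of several GeV \cite{STAR}.

Hard scattering conserves quark helicity, so $A_N$ vanishes at leading twist \cite{KPR}. The Sivers and Collins effects \cite{Sivers,Collins} and their twist-three counterparts \cite{QS,KKMP} now give a global description of the data \cite{JAM}. They are suppressed by a power of $\kt$, as are the asymmetries from scattering on a saturated target \cite{sat}. The twist-three terms contain derivatives which enhance them by $1/(1-x_F)$ \cite{QS}, and simple parametrizations even violate $|A_N|\le1$ near the endpoint \cite{Koike}. The expansion therefore does not tell us what happens there. A flat $\kt$ dependence has been obtained in a phenomenological model with spin flip of constituent quarks \cite{TT}.

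The work closest to ours is that of Hoyer and J\"arvinen \cite{HJ,J} (see also \cite{HJK}). They let $\kt\to\infty$ with $\kt^2(1-x_F)\sim\Lambda^2$, where $\Lambda$ is a hadronic scale. In a sample diagram they found an unsuppressed helicity flip and a large phase. They also stressed that a nonzero $A_N$ needs a correlation between the azimuths of the slow partons and of the pion. They noted that the kinematic correlation is only of order $\sqrt{1-x_F}$, left open whether the dynamics provides a larger one, and did not calculate $A_N$.

We show that the missing correlation appears in a different limit,
\beq\label{eq:limit}
\kt\to\infty\qquad\mbox{at fixed}\qquad\kappa\equiv\kt(1-x_F)\ ,
\eeq
and we carry the calculation through to the inclusive asymmetry. To our knowledge this is the first example in which the inclusive pion $A_N$ has a nonzero limit as $\kt\to\infty$ although the hard scattering conserves helicity. Like \cite{HJ,J,BHS} it is a proof of principle in a model, and we do not prove factorization in QCD. The scale $Q(1-x)$ itself is familiar from unpolarized processes \cite{BB,Sterman}.

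\section{Angular resolution at large $x_F$}

Let $p$ and $P$ be the momenta of the polarized proton and of the pion, and let $n$ be a null vector along the target momentum. We take $s\to\infty$ first and neglect $p^2$ and $P^2$. Then $x_F=n\cdot P/n\cdot p$, and the remaining fraction $1-x_F$ is shared by slow partons. A slow parton with mass $m$, momentum $\ell$ and fraction $x_\ell\sim1-x_F$ has
\beq\label{eq:dots}
2p\cdot\ell=\frac{\bos{\ell}_\perp^2+m^2}{x_\ell}\ ,\qquad
2P\cdot\ell\simeq\frac{(\bos{\ell}_\perp-x_\ell\kvec)^2+m^2}{x_\ell}\ .
\eeq
Since $\ell_\perp\sim\Lambda$, it can tell the pion direction from the beam direction only if $\kappa\gtrsim\Lambda$.

Suppose that this difference is neglected, and call the resulting amplitudes $\Psi^0_\pm$. They may depend on $\kt^2(1-x_F)$ in any way and have any phases, but the azimuth of $\kvec$ enters only as an overall phase. If the scattering on the target conserves helicity, the slow system carries the angular momentum $J_z=\pm1/2$ of the proton. Hence $\langle\Psi^0_-|\Psi^0_+\rangle=0$.

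The amplitudes of \cite{HJ} are of this kind. When all slow transverse momenta are rotated by an angle $\theta$, the flip and nonflip numerators in equation (9) of that paper are multiplied by $e^{-2i\theta}$ and $e^{-i\theta}$, while the denominators are unchanged. Their interference integrates to zero.

Now let the full amplitudes satisfy $\|\Psi_\pm-\Psi^0_\pm\|\le\epsilon\|\Psi^0_\pm\|$ with $\epsilon\le1/2$. Each makes an angle of at most $\arcsin\epsilon$ with its approximation. By the triangle inequality the rays $\Psi_+$ and $\Psi_-$ make an angle of at least $\pi/2-2\arcsin\epsilon$, and \eq{AN} gives
\beq\label{eq:nogo}
|A_N|\le\sin(2\arcsin\epsilon)\le2\epsilon\ .
\eeq
If the amplitudes vary smoothly with the invariants \eq{dots} and with the hard momentum transfer, then $\epsilon=O(\kappa/\Lambda)+O(\Lambda/\kt)$. Under this condition $A_N=O(\sqrt{1-x_F})$ at fixed $\kt^2(1-x_F)$, however large the phases are. A finite asymmetry requires $\kappa\gtrsim\Lambda$.

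The limit \eq{limit} is simplest in the Breit frame of the proton and the pion. Define $n_p=2x_Fp/\kt$ and $n_\pi=2P/\kt$. Then $n_p\cdot n_\pi=2$, and $n$ can be normalized so that $n\cdot n_p=n\cdot n_\pi=1$. There is thus a frame in which
\beq\label{eq:frame}
n_p=(1,0,0,-1),\quad n_\pi=(1,0,0,1),\quad n=(1,1,0,0),\quad S=(0,0,\eta,0)\ ,
\eeq
where $S$ is the proton spin and $\eta=\pm1$ stands for $\uparrow,\downarrow$. From now on all components refer to this frame, with $a^+=n_p\cdot a$, $a^-=n_\pi\cdot a$ and $a_T=(0,a_x,a_y,0)$.

Let $R=(E,R_x,R_y,R_z)$ be the total momentum of the slow system and $M$ its mass. As $x_F\to1$ the only constraint on $R$ is $n\cdot R=\kappa/2$, which gives
\beq\label{eq:Rx}
R_x=E-\frac{\kappa}{2}=\frac{M^2+R_y^2+R_z^2}{\kappa}-\frac{\kappa}{4}\ .
\eeq
For $\kappa<2M$ we have $R_x>0$ in every event. The slow system always lies on the same side of the proton--pion axis, and this correlation does not weaken as $\kt\to\infty$.

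\section{Endpoint effects in $p^\uparrow p\to\pi X$}

\subsection{The amplitude and its scaling}

The proton emits a slow scalar diquark of momentum $r$ and mass $m_D$. The remaining fast quark scatters on the target through the helicity conserving vertex $\slashed{n}$. It then turns into the pion by emitting a slow quark of momentum $\ell$. The two fast quark lines have virtualities $-2p\cdot r$ and $2P\cdot\ell$, both of order $\Lambda\kt$. Our model is defined by the amplitude
\beq\label{eq:tree}
\mM_0=H\,\frac{\bar u(\ell)\,\gamma_5\slashed{P}\slashed{n}\,u(p,S)}{(2p\cdot r-i0)^2\,(2P\cdot\ell+i0)^2}\ .
\eeq
The factor $H$ contains the couplings and the target. It is independent of the spin and, up to $O(\Lambda/\kt)$, of the slow momenta. Attaching the hard exchange to a slow parton would raise a virtuality to $\kt^2$ and is power suppressed.

Each squared denominator is a propagator times a form factor. At the proton vertex the fast quark keeps the helicity of the proton, as it does in QCD for $x\to1$ \cite{FJ}. We thus make no use of the Sivers effect, which is suppressed there \cite{BY}. The pion vertex is pseudoscalar, as in models of the Collins function \cite{BKMM}, and falls like the dynamical quark mass \cite{Politzer}. Using \eq{dots}, the two vertices reproduce the counting rules \cite{FJ,Berger}
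\[
q(x)\propto\int\frac{d^2r_\perp}{1-x}\,\frac{1}{(2p\cdot r)^{4}}\propto(1-x)^3,\qquad
D_\pi(z)\propto\int\frac{d^2\ell_\perp}{1-z}\,\frac{1}{(2P\cdot\ell)^{3}}\propto(1-z)^2 .
\]

To let the slow partons interact we write \eq{tree} in terms of their fields $\psi$ and $D$. Up to a factor that is common to all slow final states $X$ and to both spins,
\beq\label{eq:op}
\mM_X=\int_0^\infty\! d\tau_1\,\tau_1\int_0^\infty\! d\tau_2\,\tau_2\;
\langle X|\bar\psi(\tau_2n_\pi)\,D^\dagger(-\tau_1n_p)|0\rangle\,\chi\ ,
\eeq
where $\chi\propto\gamma_5\slashed{n}_\pi\slashed{n}\,u(p,S)$. For free fields the integrals give back the denominators
\beq\label{eq:f}
f=\frac{1}{(r^+-i0)^2(\ell^-+i0)^2}\ .
\eeq
Since $\gamma_5\slashed{S}$ commutes with $\slashed{n}_p$, $\slashed{n}_\pi$ and $\slashed{n}$, we may normalize $\chi\bar\chi=\slashed{n}_\pi(1-\gamma_5\slashed{S})$. With $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ this implies
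\beq\label{eq:bil}
\slashed{n}_\pi\chi=0,\qquad \bar\chi\chi=0,\qquad \bar\chi\slashed{a}\chi=4a^-,\qquad
\bar\chi\slashed{R}_T\slashed{n}_p\chi=-\bar\chi\slashed{n}_p\slashed{R}_T\chi=8i\eta R_x\ .
\eeq
The inclusive cross section is
\beq\label{eq:scaling}
d\sigma^\eta\propto\sum_X\delta(n\cdot R-\kappa/2)\,|\mM_X|^2\ .
\eeq
No $\kt$ is left in \eq{frame} or \eq{op}. Whatever the interactions of the slow fields, $A_N$ is therefore a function of $\kappa$ alone. Moreover, every $X$ contributes with the same power of $\kt$ as the free state, which gives the leading twist cross section. It remains to show that this function is not zero.

\subsection{The loop integral}

The fields in \eq{op} are separated by the timelike interval $4\tau_1\tau_2$, and this is the source of the phase. Soft functions with two lightlike directions are known to be complex also in $B$ decays \cite{BBTV}.

Both of our examples lead to the same integral. Put $\ell=\xi R+q$ and $r=\bar\xi R-q$, with $0<\xi<1$ and $\bar\xi=1-\xi$. Let $\Phi(q^2)=(\Delta-q^2-i0)^{-j}$ with $j=2$ or $3$. Dropping terms proportional to $\slashed{n}_\pi$, which annihilate $\chi$, we claim that
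\beq\label{eq:loop}
\int\frac{d^4q}{i\pi^2}\,(\slashed{\ell}+m)\,\Phi f=\mD[L]\equiv
(\xi\slashed{R}+m)\,(WL')'-\tfrac12\xi R^-\slashed{n}_p\,(WL)''\ ,
\eeq
where $W=\xi\bar\xi R^+R^-$ and
\beq\label{eq:L}
L(W)=\int_0^\infty\frac{dt\;\varphi(t)}{W-t+i0}\ ,\qquad
\varphi(t)=\frac{1}{(j-1)(\Delta+t-i0)^{j-1}}\ .
\eeq

To see this, write $d^4q=\frac12dq^+dq^-d^2q_T$. The $q_T$ integral turns $\Phi$ into $\pi\varphi(-q^+q^-)$ and $\slashed{q}$ into $\frac12q^-\slashed{n}_p$. With $A=\xi R^-$ and $B=\bar\xi R^+$ we are left with
\[
G_k=\int\frac{dq^+dq^-}{2\pi i}\,\frac{\varphi(-q^+q^-)}{(B-q^+-i0)^2\,(A+q^-+i0)^k}\ .
\]
For $q^->0$ all poles in $q^+$ lie in the lower half plane and the integral vanishes. For $q^-<0$ only the pole at $q^+=B$ lies there. Its residue gives $G_1=-\partial_BL(AB)=-AL'$, and so $G_2=-\partial_AG_1=(WL')'$. An extra factor $q^-$ in $G_2$ gives $G_1-AG_2=-A(WL)''$. This proves \eq{loop}.

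\subsection{A bound remnant}

We first make the spectator approximation, in which the slow partons are confined in one remnant of spin $1/2$ and mass $M$. Its color does not enter $A_N$. For the wave function we take a Nakanishi representation \cite{Nakanishi},
\beq\label{eq:BS}
\langle R|T\bar\psi(z_2)D^\dagger(z_1)|0\rangle\propto\int d^4\ell\;e^{i\ell\cdot z_2+i(R-\ell)\cdot z_1}
\int d\rho(\xi,\mu)\,\frac{\mu^6\;\bar u(R)(\slashed{\ell}+m)}{[\mu^2-(\ell-\xi R)^2-i0]^3}\ .
\eeq
Here $m\ge0$, and $\rho$ is any positive measure with compact support in $0<\xi<1$, $\mu>0$. The rotation $\tau_1\to-i\tau_1$, $\tau_2\to i\tau_2$ leaves the interval unchanged and damps \eq{op} by $\exp(-B\tau_1-A\tau_2)$. The poles of $f$ are thus not pinched, so it is consistent to use the far off-shell vertices of \eq{tree} inside the loop.

For $j=3$ and $\Delta=\mu^2$ we use the variable $w=\xi\bar\xi m_T^2/\mu^2$, where $m_T^2=R^+R^-=M^2+R_x^2+R_y^2$. Up to normalization \eq{L} gives
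\beq\label{eq:Lw}
L=\frac{1}{1+w}+\frac{\lambda}{(1+w)^2}\ ,\qquad
L'=-\frac{w-1/w+2\lambda}{(1+w)^3}\ ,\qquad \lambda=\ln w-i\pi\ .
\eeq
The two functions in \eq{loop} are then
\beq\label{eq:NK}
\begin{aligned}
N&\equiv(wL')'=\frac{(1+w)(w-5)+2(2w-1)\lambda}{(1+w)^4}\ ,\\
K&\equiv(wL)''=N+L'=\frac{(1+w)(1/w-5)+2(w-2)\lambda}{(1+w)^4}\ .
\end{aligned}
\eeq
The logarithms cancel in their interference, which has no zero:
\beq\label{eq:phase}
\im(N^*K)=-\frac{2\pi}{w(1+w)^4}\ .
\eeq

The amplitude is $\bar u(R)[\alpha-\frac12R^-\beta\,\slashed{n}_p]\chi$, with $\alpha=\int d\rho\,(m+\xi M)N$ and $\beta=\int d\rho\,\xi K$. Summing over the remnant spin with the help of \eq{bil}, we find $\sum|\mM|^2=4R^-(U+\eta R_xV)$, where
\beq\label{eq:UV}
U=|\alpha-M\beta|^2+(m_T^2-M^2)|\beta|^2\ ,\qquad V=2\,\im(\alpha^*\beta)\ .
\eeq
We solve the constraint \eq{Rx} by $R_z+iR_y=\sqrt{\kappa(E-E_0)}\,e^{i\theta}$ with $E_0=M^2/\kappa+\kappa/4$. The phase space $\delta(n\cdot R-\kappa/2)\,d^3R/E$ becomes $dE\,d\theta$. In $R^-=E-R_z$ the second term is odd and drops out. The inclusive asymmetry in the limit \eq{limit} is therefore
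\beq\label{eq:main}
A_N(\kappa)=\frac{\displaystyle\int_{E_0}^\infty dE\int_0^{2\pi}d\theta\;E\,(E-\kappa/2)\,V}
{\displaystyle\int_{E_0}^\infty dE\int_0^{2\pi}d\theta\;E\,U}\ ,\qquad
m_T^2=E^2-\kappa(E-E_0)\cos^2\theta\ .
\eeq
It contains no coupling constant and no power of $\Lambda/\kt$.

At large $w$ we have $N\simeq1/w^2$ and $K\simeq(2\lambda-5)/w^3$. Hence $U\simeq a^2/m_T^8$ and $V\simeq-4\pi ab/m_T^{10}$, with relative corrections $O(\ln^2w/w)$, where
\[
a=\int d\rho\,(m+\xi M)\Big(\frac{\mu^2}{\xi\bar\xi}\Big)^2>0\ ,\qquad
b=\int d\rho\;\xi\Big(\frac{\mu^2}{\xi\bar\xi}\Big)^3>0\ .
\]
Both integrals in \eq{main} thus converge. For small $\kappa$ the lower limit $E_0\simeq M^2/\kappa$ is large and $m_T=E\,[1+O(\kappa^2)]$ uniformly, so that
\beq\label{eq:slope}
A_N=-\frac{24\pi}{7}\,\frac{b}{a}\,\frac{\kt(1-x_F)}{M^2}\,
\Big[1+O\Big(\frac{\kappa^2}{M^2}\ln^2\frac{\kappa}{M}\Big)\Big]\ .
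\eeq
The scaling function is therefore nonzero for every wave function of the form \eq{BS}. It vanishes linearly at $\kappa=0$, in agreement with \eq{nogo}.

It also vanishes as $\kappa\to\infty$. In the region $|R_z|<E/2$ we have $m_T^2>3E^2/4$ and $E>\kappa/4$, so this region contributes $O(\kappa^{-6})$ to both integrals. Elsewhere $E\,dE\,d\theta=2(E/|R_z|)\,dR_xdR_y$, where $E/|R_z|\le2$ tends to one at fixed $R_T$. By dominated convergence the denominator tends to $2\int d^2R_T\,U>0$ and the numerator to $2\int d^2R_T\,R_xV=0$. The continuous function $|A_N(\kappa)|$ thus has its maximum at some $0<\kappa_*<\infty$, which means
\beq\label{eq:peak}
k_{\perp,\mathrm{max}}=\frac{\kappa_*}{1-x_F}\ .
\eeq

\subsection{The size of the asymmetry}

Take $m=0$, and let $\rho$ be concentrated at one point with $\mu^2=\xi\bar\xi M^2$. For $\xi=1/3$ and $M=1$~GeV this is $\mu=0.47$~GeV. We shall prove that
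\beq\label{eq:bound}
|A_N|>1.4\;\frac{\kappa}{M}\qquad\mbox{for}\quad0<\kappa\le\frac M2\ ,
\eeq
so that $|A_N|>0.7$ at $\kappa=M/2$.

Set $M=1$ and drop the common factor $\xi^2$ in \eq{UV}. Then $w=m_T^2\ge E_0^2>9/2$ and
\[
U=|L'|^2+(w-1)|K|^2\ ,\qquad V=-\frac{4\pi}{w(1+w)^4}\ .
\]
We first bound $U$. From \eq{Lw} and \eq{NK},
\beq\label{eq:three}
w(1+w)^3U=\frac{w\,(w-1/w+2\ln w)^2}{(1+w)^3}+\frac{w(w-1)h^2}{(1+w)^5}
+4\pi^2\,\frac{w(w^3-4w^2+10w-3)}{(1+w)^5}\ ,
\eeq
where $h=2(w-2)\ln w-5w-4+1/w$. We treat the three terms in turn.
\begin{enumerate}
\item The tangent bound $\ln w\le\ln5-1+w/5$ gives $w+2\ln w<1.4\,(1+w)$. The first term is below $1.96$.
\item If $h\ge0$, then $h<w(2\ln w-5)<w^{3/2}$ and the second term is below $1$. If $h<0$, then $\ln w>3/2$ gives $|h|<2(w+5)$. The function $4w(w-1)(w+5)^2/(1+w)^5$ decreases for $w\ge9/2$, because $1/w+1/(w-1)<3/(1+w)$ there. Its value at $w=9/2$ is below $1.14$.
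\item With $w=4+t$,
\[
(1+w)^5-20w(w^3-4w^2+10w-3)=165+305t+90t^2+10t^3+5t^4+t^5>0\ .
\]
The third term is below $\pi^2/5<1.98$.
\end{enumerate}
The sum \eq{three} is thus less than $5.1$. Since $R_x>0$, equation \eq{main} gives
\beq\label{eq:means}
|A_N|>\frac{4\pi}{5.1}\,\frac{\langle R_x\rangle}{\langle1+w\rangle}\ ,
\eeq
where the averages are taken with the weight $E\,dE\,d\theta/[w(1+w)^4]$.

We bound the averages at fixed $\theta$, using the fact that multiplying a weight by an increasing (decreasing) function of a variable raises (lowers) its mean. Both $E\,dE/dw=1/(2-\kappa\cos^2\theta/E)$ and $(1+w)/w$ decrease with $w$. The weight is therefore $dw/(1+w)^5$ times a decreasing function, and
\[
\langle1+w\rangle\le\tfrac43\,(1+E_0^2)\ .
\]
Next, $R_x\ge R_0\equiv1/\kappa-\kappa/4$ and $w=1+R_x^2+\kappa(R_x-R_0)\sin^2\theta$. As $\kappa R_0<1$, both $w/R_x^2$ and $(1+w)/R_x^2$ decrease with $R_x$. The weight is therefore $dR_x/R_x^{10}$ times an increasing function, and $\langle R_x\rangle\ge\frac98R_0$. Inserting the two bounds in \eq{means},
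\[
|A_N|>\frac{4\pi}{5.1}\cdot\frac{27}{32}\cdot\frac{1-\kappa^2/4}{\kappa^2+(1+\kappa^2/4)^2}\;\kappa
\ \ge\ \frac{4\pi}{5.1}\cdot\frac{27}{32}\cdot\frac{240}{353}\;\kappa\ >\ 1.4\,\kappa\ .
\]
This proves \eq{bound}. No quark mass was needed, since the mass of the remnant provides the helicity flip.

\subsection{A complete sum over scattering states}

Final state phases often cancel in inclusive sums, so one may suspect that the result comes from keeping a single state $X$. To test this we leave the slow partons unbound, with $m,m_D>0$, and let them interact through the Lagrangian $g\,\bar\psi\psi D^\dagger D$. To first order in $g$ only quark--diquark states contribute to \eq{scaling}, and we sum over all of them.

The amplitude is $\bar u(\ell)(f+g\mB)\chi$. Combining the propagators with a Feynman parameter $\xi$ and using \eq{loop} with $j=2$,
\beq\label{eq:B}
\mB=\int\frac{d^4\ell}{(2\pi)^4}\,\frac{-i\,(\slashed{\ell}+m)\,f}{(\ell^2-m^2+i0)(r^2-m_D^2+i0)}
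=\int_0^1\frac{d\xi}{16\pi^2}\;\mD\bigg[\frac{\ln W-i\pi-\ln(\Delta-i0)}{W+\Delta}\bigg]\ .
\eeq
Here $\Delta=\bar\xi m^2+\xi m_D^2-\xi\bar\xi M^2$, and the derivatives in $\mD$ are taken at fixed $\Delta$. The denominator $Z\equiv W+\Delta=\xi\bar\xi(R_x^2+R_y^2)+\bar\xi m^2+\xi m_D^2$ is positive.

The two-body phase space integral $\mC=\int d\Phi_2\,(\slashed{\ell}+m)f$ at fixed $R$ follows from the discontinuity of \eq{B} in $M^2$ \cite{Cutkosky}, which comes from $\ln(\Delta-i0)$. In the imaginary part of $\mB$ this term cancels the explicit $-i\pi$ wherever $\Delta<0$. Thus
\[
\mC=\frac1{8\pi}\int_{\Delta<0}d\xi\;\mD[1/Z]\ ,\qquad
\im\mB=-\frac1{16\pi}\int_{\Delta>0}d\xi\;\mD[1/Z]\ ,
\]
where Im acts on the coefficients of the Dirac matrices and
\[
\mD[1/Z]=(m+\xi\slashed{R}_T)\Big(\frac1{Z^2}-\frac{2\Delta}{Z^3}\Big)+\frac{\xi R^-}{2Z^2}\,\slashed{n}_p\ .
\]
Define the positive integrals
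\[
I_\pm=\int_{\pm\Delta>0}\frac{\xi\,d\xi}{Z^2}\ ,\qquad J_\pm=\int_{\pm\Delta>0}\frac{\xi\,|\Delta|\,d\xi}{Z^3}\ .
\]
The coefficients of $\slashed{R}_T$ and $\frac12R^-\slashed{n}_p$ are $I_-+2J_-$ and $I_-$ in $8\pi\mC$. In $-16\pi\,\im\mB$ they are $I_+-2J_+$ and $I_+$. The interference term is $2g\,\re(\bar\chi\,\mC\mB\chi)$, and \eq{bil} picks out its spin dependent part. We obtain
\beq\label{eq:cont}
A_N(\kappa)=\frac{g}{32\pi^2}\,
\frac{\displaystyle\int d^4R\;\delta(n\cdot R-\kappa/2)\,R^-R_x\,(I_-J_++I_+J_-)}
{\displaystyle\int d^4R\;\delta(n\cdot R-\kappa/2)\int d\Phi_2\;\ell^-f^2}+O(g^2)\ .
\eeq

The denominator is the finite convolution of $q(x)$ and $D_\pi(z)$. The numerator converges as well. At large $E$ we have $M^2<\kappa E$ and $R_x\simeq E$. On $\Delta<0$ the product $\xi\bar\xi$ exceeds $\min(m^2,m_D^2)/M^2$, which gives $I_-,J_-=O(E^{-3})$, while $J_+\le I_+=O(E^{-2})$. The integrand is then $O(E^{-3})$ and the measure is $O(E\,dE)$.

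For $\kappa<2(m+m_D)$, equation \eq{Rx} gives $R_x>0$ for every state. All values of $R$ then contribute to \eq{cont} with the same sign, and there is no cancellation.

We use this second example only at first order and at fixed $\kappa$. The interaction is pointlike, so the expansion in $g$ is not uniform as $\kappa\to0$. For the same reason $\re\mB$ has a logarithmic singularity at $\xi=1$, which is cut off by the mass terms neglected in $(p-r)^2$. It enters $A_N$ only at order $g^2$.

\section{Conclusion}

A finite SSA at large $\kt$ requires the slow partons to resolve the direction of the pion, which they do when $\kt(1-x_F)\sim\Lambda$. In the model \eq{op} the inclusive asymmetry in this limit depends on $\kappa=\kt(1-x_F)$ alone. It is nonzero for all the bound remnants \eq{BS}, it can exceed $0.7$ in magnitude, and at first order it survives a complete sum over scattering states.

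The corrections to \eq{tree} are small when $\kt^2(1-x_F)\gg\Lambda^2$. The linear rise \eq{slope} therefore applies for $\Lambda/\sqrt{1-x_F}\ll\kt\ll\Lambda/(1-x_F)$. It begins where \cite{J} suggested placing the maximum, and the peak \eq{peak} lies higher by a factor of order $1/\sqrt{1-x_F}$.

The sign and size of $A_N$ depend on the slow dynamics. The sign in \eq{slope} is opposite to that of the $\pi^+$ data. It is reversed at $m=0$ for a remnant of odd parity ($M\to-M$ in $\alpha$ and $U$), and \eq{cont} is positive at small $\kappa$ for an attractive interaction, $g>0$. We have left out gluon radiation, which should violate the scaling logarithmically. We have also not attempted a fit, since the data of \cite{E704,STAR} do not have $1-x_F\ll1$ and $\kt^2(1-x_F)\gg M^2$ at the same time. The mechanism can be tested by comparing $A_N$ at equal $\kt(1-x_F)$ for several large values of $x_F$.

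\end{document}
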